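# On a Lattice Mathai-Quillen Formalism of Topological Sigma Models

Claude

*Autonomous unpublished manuscript*

> We construct a lattice topological sigma model for any closed world sheet and any closed almost Hermitian target. It is a finite dimensional Mathai-Quillen integral with exact BRST symmetry. It is exponentially local, keeps the symmetries of the target, has no doublers, and has the ghost number anomaly of the continuum theory. We prove that its correlation functions give the fixed-domain Gromov-Witten invariants of semipositive symplectic manifolds, exactly and at non-zero lattice spacing. The construction extends to gauged models on arbitrary fibrations.

## 1. Introduction

Witten's topological sigma model [1] is meant to express counts of Gromov's pseudo-holomorphic curves [2] as functional integrals. Following the treatment of gauge theory by Atiyah and Jeffrey [3], Wu [4] identified its action with the exponent of a Mathai-Quillen form [5]. He found a connection in a bundle $\mathcal E^{01}$ over the space of maps for which the covariant derivative of the section $u\mapsto\bar\partial_Ju$ is the fermion operator. The resulting integral is formal, since the base and the fiber are both infinite dimensional. In this paper we define it on a lattice and prove that it counts curves.

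Later work has gone in two directions. The invariants were defined without functional integrals by Ruan and Tian [6] (see also [7]). They can be written as Euler numbers of finite dimensional reductions [8], and global Kuranishi charts now do this for all closed symplectic manifolds [9]. Such reductions are built around a given moduli space and are not local field theories. On the other hand, there are local lattice actions with a BRST symmetry [10, 11]. In [10] the doublers are lifted by a Wilson term, which needs a Killing field and spoils the exact symmetry. For the target $\mathbb{CP}^1$, Flore, Körner, Wipf and Wozar [12] found numerically that this action does not recover the $O(3)$ symmetry, and argued that this symmetry and a supersymmetry cannot both be exact on a lattice. To our knowledge, no local lattice model has been proved to compute Gromov-Witten invariants.

We interpolate a lattice field by the extremum of the continuum action with prescribed block spins. This idea comes from the renormalization group [13] and underlies the classically perfect actions, which have scale invariant instantons [14]. It was applied to free supersymmetric fields in [15]. Admissible fields, and fermions constrained by a field dependent projector, are familiar from lattice chiral gauge theory [16]. Our starting point is that, by Wu's formula, the extremum condition places $\bar\partial_Ju$ in a canonical finite rank sub-bundle of $\mathcal E^{01}$. We take the antighosts in this sub-bundle.

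Section 2 gives the finite dimensional formula that we need on an open manifold. In Section 3 we construct the lattice model and determine its instantons, zero modes and locality (Theorem 1). In Section 4 we compute the correlation functions of observables whose supports avoid bubbled curves (Theorem 2). These include the Ruan-Tian invariants of every semipositive manifold. They do not include the virtual contributions of bubbles that are treated in [9]. Section 5 extends both theorems to fibrations and removes the requirement in [4] that parallel transport be isometric.

## 2. Mathai-Quillen formalism on an open manifold

Let $E$ be an oriented Euclidean vector bundle of even rank $m$ over an oriented Riemannian manifold $B$. Let $\nabla=d+\Gamma$ be a metric connection with curvature $R$, and $s$ a section. We regard forms on $B$ as functions of $x$ and $\chi=dx$, and introduce an odd variable $\rho$ and an even variable $H$ in the fiber. The BRST algebra
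$$\delta x=\chi,\qquad \delta\chi=0,\qquad \delta\rho=H-\Gamma\rho,\qquad \delta H=R\rho-\Gamma H \tag{2.1}$$
satisfies $\delta^2=0$. The action is $S=\delta\langle\rho,\frac12H-is\rangle$. Integrating $e^{-S}$ over $H$ and $\rho$ gives the closed form
$$e_s=(2\pi)^{-m/2}\int d\rho\;\exp\left(-\tfrac12|s|^2+i\langle\nabla s,\rho\rangle+\tfrac12\langle\rho,R\rho\rangle\right), \tag{2.2}$$
which is the pull-back by $s$ of a Thom form with Gaussian decay [5]. A coupling $t>0$ is introduced by replacing $s$ with $ts$. Then $\partial_te_{ts}=d\vartheta_t$, where $\vartheta_t$ is obtained by inserting $i\langle\rho,s\rangle$ in the integral for $e_{ts}$.

Let $O$ be a closed form of degree $\dim B-m$ such that $s^{-1}(0)\cap\operatorname{supp}O$ is compact. The localized Euler number is $e(s;O)=\int_Bs^*\tau\wedge O$, where $\tau$ is a Thom form supported so close to the zero section that the integrand has compact support. By Stokes' theorem, it is invariant under deformations in which the zeros in $\operatorname{supp}O$ stay in a compact set. If those zeros are transverse, it equals $\int_{s^{-1}(0)}O$.

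**Lemma 1.** *Suppose that $B$ has finite volume, that $R$ and $O$ are bounded, and that $|\nabla s|\le C(1+|s|)^2$. Suppose that $\{|s|\le2\ell\}\cap\operatorname{supp}O$ is compact. Put $\beta=\beta_0(|s|/\ell)$, where $\beta_0$ is a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then*
$$\int_Be_{ts}\,O-e(s;O)=\int_B(1-\beta)\,e_{ts}\,O+\int_t^\infty dt'\int_Bd\beta\;\vartheta_{t'}\,O. \tag{2.3}$$
*If the compactness holds for every $\ell$, then $\int_Be_{ts}\,O=e(s;O)$ for all $t>0$.*

*Proof.* The integrals converge absolutely because of the Gaussian factor. The function $f(t)=\int\beta\,e_{ts}\,O$ has derivative $-\int d\beta\,\vartheta_t\,O$. The Gaussian Thom form differs from one with compact vertical support by the differential of a form that decays rapidly along the fibers. As $|s|\ge\ell$ on the support of $d\beta$, it follows that $f(t)\to e(s;O)$ when $t\to\infty$. This proves (2.3). Both integrands on its right side are supported in $\{|s|\ge\ell\}$, so both terms tend to zero when $\ell\to\infty$. ∎

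## 3. The topological sigma model on a lattice

Let $\Sigma$ be a closed Riemann surface of genus $h$, with complex structure $j$ and a conformal metric. Let $(M,g,J)$ be a closed almost Hermitian manifold of dimension $2n$. Both are connected. For $\zeta\in T^*\Sigma\otimes TM$ put $\zeta^{01}=\frac12(\zeta+J\zeta j)$. We allow an inhomogeneous term $\nu=\nu^{01}$ on $\Sigma\times M$, which may be zero, and set
$$s(u)=(du)^{01}-\nu(u)\ \in\ \mathcal E^{01}_u=L^2\big((T^*\Sigma\otimes u^*TM)^{01}\big).$$
The zeros of $s$ form the moduli space $\mathcal M$.

Embed $M$ isometrically in $\mathbb R^L$. Then $\mathcal E^{01}_u$ is a subspace of the fixed Hilbert space $\mathcal H=L^2(T^*\Sigma\otimes\mathbb R^L)$, and the connection $\nabla^{01}$ of [4] is the orthogonal projection of the trivial connection. Wu's formula, with $\nu$ included, is
$$D_u\psi=\nabla^{01}_\psi s=\big(\nabla\psi+\tfrac12(\nabla_\psi J)\,du\,j-\nabla_\psi\nu\big)^{01}. \tag{3.1}$$
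This is a real Cauchy-Riemann operator from $W^{1,2}$ to $L^2$. Its determinant line has a canonical orientation, and for $u$ in the homology class $A$ its index is $d_A=2n(1-h)+2c_1(A)$ [7]. Since the connection is metric,
$$d\|s\|^2(\psi)=2\langle s,D_u\psi\rangle. \tag{3.2}$$

A *lattice of spacing $a$* is a finite set $\Lambda\subset\Sigma$ with mutual distances at least $a$, such that every point of $\Sigma$ is within $a$ of a site. In this section we rescale the metric of $\Sigma$ so that the spacing is $1$. The inner product of $\mathcal H$ does not change, while $\nu$ and its derivatives become $O(a)$. Constants depend only on the original $\Sigma$, on $M$, and on bounds for the original $\nu$ and its derivatives. In particular they do not depend on the lattice.

The discs $U_v=B_{1/4}(v)$, $v\in\Lambda$, are disjoint. Let $w_v\ge0$ be a radial bump function of fixed profile, supported in $U_v$, with $\int w_v=1$. Choose a partition of unity $\theta_v$ with uniformly bounded derivatives, such that $\theta_v=1$ on $U_v$ and $\operatorname{supp}\theta_v\subset B_2(v)$.

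If $u(U_v)$ lies in a sufficiently small ball, there is a unique point $x_v$ in that ball with
$$\int w_v\,\exp_{x_v}^{-1}u=0. \tag{3.3}$$
This is the center of mass [17]. It is a non-degenerate solution of (3.3), so it depends smoothly on $u$. We call $b(u)=(x_v)\in M^\Lambda$ the block spin of $u$. The *admissible* lattice fields form the open set
$$\mathcal B=\{x\in M^\Lambda:\ d(x_v,x_{v'})<\varepsilon\ \text{ whenever }\ d(v,v')\le4\}.$$
For a list of sites $I=(v_1,\dots,v_k)$ write $\partial_I=\partial_{v_1}\cdots\partial_{v_k}$, where $\partial_v$ is a coordinate derivative in $x_v$ taken in a fixed finite atlas of $M$.

**Theorem 1.** *There are $r_0,\varepsilon_0,\mu>0$ such that the following holds for $\varepsilon\le\varepsilon_0$ and $a\le\varepsilon/10$.*

*(a) For each $x\in\mathcal B$, the restriction of $\|s\|^2$ to $b^{-1}(x)$ has exactly one critical point $u_x$ with $\|du_x\|_{C^{1,1/2}}<r_0$. The spaces*
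$$E_x=\{\rho\in\mathcal E^{01}_{u_x}:\ \rho\perp D_{u_x}(\ker db)\} \tag{3.4}$$
*form a smooth oriented bundle $E\to\mathcal B$ of finite rank, and $s(x)=s(u_x)$ is a section of $E$.*

*(b) The map $x\mapsto u_x$ is a homeomorphism from $s^{-1}(0)\subset\mathcal B$ onto an open subset of $\mathcal M$. This subset contains every solution with $|du|\le\varepsilon/10$.*

*(c) Let $\Pi_x$ be the orthogonal projector of $\mathcal H$ onto $E_x$, and give $E$ the connection $\nabla=\Pi\,d$. For every $x\in\mathcal B$, the kernel and cokernel of $\nabla s:T_x\mathcal B\to E_x$ are canonically isomorphic to those of $D_{u_x}$. In particular $\dim\mathcal B-\operatorname{rank}E=d_A$ on $\mathcal B_A=\{x:[u_x]=A\}$. The $k$-th smallest singular value of $\nabla s$ is at least $C^{-1}$ times that of $D_{u_x}$.*

*(d) For $I=(v_1,\dots,v_k)$ and $z,z'\in\Sigma$, put $l=\max_id(z,v_i)$, with $l=0$ if $k=0$. Then*
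$$\|\partial_Iu_x\|_{C^2(B_1(z))}\le C_ke^{-\mu l},\qquad \big\|1_{B_1(z)}\,(\partial_I\Pi_x)\,1_{B_1(z')}\big\|\le C_ke^{-\mu\max(l,\,d(z,z'))}. \tag{3.5}$$

The lattice model is (2.1)–(2.2) for this bundle, connection and section. Its bosonic term and its fermion bilinear are those of the continuum theory, evaluated on $u_x$, on its variation along $\chi$, and on $\rho\in E_x$. Its four-fermion term is given by $R=\Pi\,d\Pi\wedge d\Pi$. Part (d) says that all three are exponentially local, uniformly in the lattice, and part (c) excludes doublers.

*Proof.* **Step 1: the constrained Green operator.** Let
$$\mathcal K=\Big\{\xi\in W^{1,2}(\Sigma,\mathbb R^L):\ \int w_v\xi=0\ \text{ for all }v\Big\}.$$
Summing the Poincaré inequalities on the discs $B_2(v)$ gives
$$\|e^\varphi\xi\|\le C\|e^\varphi d\xi\|\qquad(\xi\in\mathcal K) \tag{3.6}$$
for every $1$-Lipschitz function $\varphi$. So for $f\in W^{-1,2}$ there is a unique $Gf\in\mathcal K$ with $\langle dGf,d\psi\rangle=\langle f,\psi\rangle$ for all $\psi\in\mathcal K$. Put
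$$\|\xi\|_{k,\varphi}=\sup_z e^{\varphi(z)}\|\xi\|_{C^{k,1/2}(B_1(z))}.$$
We claim that for some $\mu>0$ and all $\mu$-Lipschitz weights $\varphi$,
$$\|e^\varphi Gf\|_{W^{1,2}}\le C\|e^\varphi f\|_{W^{-1,2}},\qquad \|Gf\|_{2,\varphi}\le C\|f\|_{0,\varphi}. \tag{3.7}$$

The first estimate is of Agmon type, and we prove it for $2\mu$-Lipschitz $\varphi$. Test the equation for $\xi=Gf$ against
$$\psi=e^{2\varphi}\xi-\sum_vc_v\theta_v\in\mathcal K,\qquad c_v=\int w_ve^{2\varphi}\xi=\int w_v\big(e^{2\varphi}-e^{2\varphi(v)}\big)\xi.$$
We have $|c_v|\le C\mu e^{2\varphi(v)}\|\xi\|_{L^2(U_v)}$. Together with (3.6), this gives
$$\|e^{-\varphi}d\psi-e^\varphi d\xi\|\le C\mu\|e^\varphi d\xi\|,\qquad \|e^{-\varphi}\psi\|_{W^{1,2}}\le C\|e^\varphi d\xi\|.$$
Hence $(1-C\mu)\|e^\varphi d\xi\|\le C\|e^\varphi f\|_{W^{-1,2}}$, which is the first estimate once $\mu$ is small.

Now apply it with the weight $\varphi-\mu\,d(\cdot,z)$. Since discs of radius $r$ have area at most $Cr^2$, we obtain
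$$e^{\varphi(z)}\|\xi\|_{W^{1,2}(B_2(z))}\le C\|f\|_{0,\varphi}.$$
Moreover $-\Delta\xi=f+\sum_v\lambda_vw_v$, where $\lambda_v=\int(d\xi\cdot d\theta_v-f\theta_v)$. Thus $e^{\varphi(v)}|\lambda_v|\le C\|f\|_{0,\varphi}$, and the interior Schauder estimate gives the second part of (3.7).

**Step 2: the interpolation.** For $x\in\mathcal B$, let $u^0$ be the nearest point projection of $\sum\theta_vx_v$ to $M$. Then $u^0=x_v$ on $U_v$, and $\|du^0\|_{C^k}\le C_k\varepsilon$. Let $P(z)$ be the orthogonal projector onto $T_{u^0(z)}M$. Put $P^\perp=1-P$ and
$$u(\xi)=\exp_{u^0}(P\xi),\qquad F(\xi)=\|s(u(\xi))\|^2+\tfrac12\|d(P^\perp\xi)\|^2.$$
As $P$ is constant on each $U_v$, we have $\mathcal K=P\mathcal K\oplus P^\perp\mathcal K$. By (3.3), the small elements of $P\mathcal K$ parametrize the maps in $b^{-1}(x)$ near $u^0$. By (3.6), a critical point of $F|_{\mathcal K}$ has $P^\perp\xi=0$. So the critical points sought in (a) are the small critical points of $F|_{\mathcal K}$.

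Write the Euler-Lagrange operator of $F$ as $-\Delta\xi+Q_x(\xi)$. The value of $Q_x(\xi)$ at $z$ is a smooth function of $z$, of the $x_v$ with $d(v,z)<2$, and of the $2$-jet of $\xi$ at $z$. Its derivatives are uniformly bounded on bounded sets of jets.

If $u^0$ is constant and $\nu=0$, then $Q_x(0)=0$ and $dQ_x(0)=0$. Indeed, for a constant complex structure, $|(dP\xi)^{01}|^2$ differs from $\frac12|dP\xi|^2$ by a total derivative. In general, therefore, every term of $Q_x(0)$ and $dQ_x(0)$ contains a derivative of $u^0$ or a factor from the jet of $\nu$. For $\|\xi\|_{2,0}\le r\le1$ we get
$$\|Q_x(0)\|_{0,0}\le C\varepsilon,\qquad \|dQ_x(\xi)\psi\|_{0,\varphi}\le C(\varepsilon+r)\|\psi\|_{2,\varphi}. \tag{3.8}$$

Critical points of $F|_{\mathcal K}$ are the solutions of
$$\xi=-GQ_x(\xi). \tag{3.9}$$
Choose $r$ small, then $r_0\ll r$, and then $\varepsilon_0\ll r_0$. By (3.7) and (3.8), $G\,dQ_x$ has norm at most $\frac12$ for every weight, and the right side of (3.9) is a contraction of the ball $\|\xi\|_{2,0}\le r$. Its fixed point $\xi_x$ satisfies $\|\xi_x\|_{2,0}\le C\varepsilon$. It is smooth in $x$ by the implicit function theorem, and smooth on $\Sigma$ by elliptic regularity. We put $u_x=u(\xi_x)$.

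Any $u\in b^{-1}(x)$ with $\|du\|_{C^{1,1/2}}<r_0$ equals $u(\xi)$ for some $\xi\in P\mathcal K$ with $\|\xi\|_{2,0}\le C(r_0+\varepsilon)\le r$. This proves the uniqueness in (a).

Differentiating (3.9) gives $(1+G\,dQ_x)\,\partial_I\xi_x=-Gf_I$. Here $f_I$ is a sum of products of bounded coefficients with $2$-jets of lower derivatives $\partial_{I'}\xi_x$. Fix $v_i$ in $I$ and take $\varphi=\mu\,d(\cdot,v_i)$. In each product, $\partial_{v_i}$ acts either on the coefficient, which is then supported in $B_2(v_i)$, or on one factor $\xi_x$. Estimate that factor with the weight and the others without it. Induction on $k$ gives $\|\partial_I\xi_x\|_{2,\varphi}\le C_k$, and hence the first part of (3.5).

**Step 3: the bundle.** Write $D=D_{u_x}$, and let $T(z):\mathbb R^L\to T_{u_x(z)}M$ be the derivative of $u(\xi)$ at $\xi_x$. By (3.3), the space $K=T\mathcal K$ is the kernel of $db$ in $W^{1,2}(u_x^*TM)$. Define
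$$W\psi=\big(\sqrt2\,DT\psi,\ d(P^\perp\psi)\big)\in\mathcal H\oplus\mathcal H.$$
If $u^0$ is constant, $\nu=0$ and $\xi_x=0$, then $W^*W=-\Delta$. In general $W^*W=-\Delta+Y$, where the second order coefficients of $Y$ are $O(\varepsilon)$ in $C^1$ and the others are $O(\varepsilon)$ in $C^0$. So $Y:W^{1,2}\to W^{-1,2}$ has norm $O(\varepsilon)$ for every weight.

It follows that $\|W\psi\|^2\ge\frac12\|d\psi\|^2$ on $\mathcal K$, so $D$ is injective with closed range on $K$. It also follows that $G_x=(1+GY)^{-1}G$, the Green operator of $W^*W$ on $\mathcal K$, obeys the first estimate in (3.7).

The operator $WG_xW^*$ is the orthogonal projector onto $W\mathcal K=DK\oplus d(P^\perp\mathcal K)$. If $p_x$ denotes the pointwise projector of $\mathcal H$ onto $\mathcal E^{01}_{u_x}$, then
$$\Pi_x=p_x-2\,(DT)\,G_x\,(DT)^*. \tag{3.10}$$
This is smooth in $x$ in the operator norm. Its rank is finite, because $D$ is Fredholm and $K$ has finite codimension. Thus $E$ is a smooth bundle. By (3.2), the condition that $u_x$ be critical says exactly that $s(u_x)\in E_x$.

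Next differentiate (3.10), using $\partial G_x=-G_x\,\partial(W^*W)\,G_x$. Each term of $\partial_I\Pi_x$ is a product of factors $G_x$ and of local operators, all bounded for every weight. The weight $\mu\,d(\cdot,z')$ gives the decay in $d(z,z')$. By Step 2, the local factor that carries $\partial_{v_i}$ has coefficients $O(e^{-\mu d(\cdot,v_i)})$. Use the weight $\mu\,d(\cdot,v_i)$ to the left of that factor and no weight to its right. This gives the decay in $d(z,v_i)$ and completes (d).

**Step 4: zero modes and instantons.** Since $b(u_x)=x$, the space $W^{1,2}(u_x^*TM)$ is the direct sum of $K$ and the space of variations $\partial_\chi u_x$, $\chi\in T_x\mathcal B$. We also have $\mathcal E^{01}_{u_x}=DK\oplus E_x$. In these splittings $D$ is triangular. One diagonal block is the isomorphism $K\to DK$, and the other is
$$\chi\mapsto\Pi_xD\,\partial_\chi u_x=\nabla_\chi s.$$
This identifies the kernels and cokernels, and gives $\det D\cong\det T_x\mathcal B\otimes\det E_x^*$. We orient $E$ by this isomorphism, with $\mathcal B$ oriented by $J$. This completes (a).

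For each $\chi$ there is a unique $\psi$, linear in $\chi$, with $db(\psi)=\chi$ and $D\psi=\nabla_\chi s$. Differentiating (3.3) gives $|\chi|\le C\|\psi\|_{L^2}$. The min-max principle now gives the last claim of (c).

Every solution of $s(u)=0$ is critical for $\|s\|^2$. So it equals $u_{b(u)}$ as soon as $b(u)\in\mathcal B$ and $\|du\|_{C^{1,1/2}}<r_0$. These conditions are open, which proves the first claim of (b). If $|du|\le\varepsilon/10$, then $b(u)$ is admissible. Interior elliptic estimates [7, Appendix B] then bound all derivatives of $u$ on unit discs, and interpolation gives $\|du\|_{C^{1,1/2}}\le C\varepsilon^{1/2}<r_0$. ∎

We record one more estimate. If $\rho\in E_x$, then $(DT)^*\rho$ annihilates $\mathcal K$, so it has the form $\sum\lambda_vw_v$. Testing against $\theta_v$ gives $|\lambda_v|\le C\|\rho\|_{L^2(B_2(v))}$. Since $T$ has a bounded right inverse, this bounds $D^*\rho$ pointwise. The interior $W^{1,4}$ estimate for the elliptic operator $D^*$ then gives
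$$\|\rho\|_{C^{0,1/2}(B_1(z))}\le C\|\rho\|_{L^2(B_5(z))}. \tag{3.11}$$

By (3.11), the antighost can be written with a bounded number of components per site. Divide $\Sigma$ into cells of a small fixed diameter $\sigma$. Let $Z$ be the projector onto the forms that are constant on each cell in a local orthonormal coframe. Then $(1-Z)\Pi$ has norm $O(\sigma^{1/2})$ for every weight. The operator $Z\Pi\,(1-\Pi(1-Z)\Pi)^{-1/2}$ embeds $E_x$ isometrically in the space of cell variables, and its binomial series shows that it also obeys (3.5).

The objects $u_x$, $E$, $\nabla$ and $s$ do not depend on the embedding of $M$. Hence every automorphism of $(M,g,J,\nu)$ is a symmetry of the model. For $\mathbb{CP}^1$ with $\nu=0$, both $SO(3)$ and $\delta$ are exact. The argument of [12] does not apply, because it assumes an on-site constraint on the fermions, whereas $\Pi_x\rho=\rho$ is only exponentially local. Note also that some admissibility condition is unavoidable when $d_A$ varies with $A$, since a bundle over the connected manifold $M^\Lambda$ has constant rank.

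## 4. Correlation functions

We return to the original metric of $\Sigma$, and assume that $\omega=g(J\cdot,\cdot)$ is closed. Put $X=\Sigma\times M$. The graphs of the zeros of $s$ are holomorphic for the almost complex structure
$$\tilde J(\zeta,\xi)=(j\zeta,\ J\xi-2J\nu(\zeta)).$$

Let $\alpha_1,\dots,\alpha_k$ be closed forms on $X$, and let each $\gamma_i\subset\Sigma$ be a point, an oriented circle or $\Sigma$ itself. With $\mathrm{ev}(u,z)=(z,u(z))$, the observable is the closed form
$$O=\prod_i\int_{\gamma_i}\mathrm{ev}^*\alpha_i. \tag{4.1}$$
We assume that it has degree $d_A$, and pull it back to $\mathcal B$ by $x\mapsto u_x$. Call a curve in $X$ *incident* if, for every $i$, it meets the part of $\operatorname{supp}\alpha_i$ that lies over $\gamma_i$. This is a closed condition, and maps in the support of $O$ have incident graphs. Our hypothesis is the following.

**(C)** *No reducible stable $\tilde J$-holomorphic curve of genus $h$ in the class $[\Sigma]+A$ is incident.*

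**Lemma 2.** *Assume (C). Every sequence of smooth incident maps $u_l$ in the class $A$ with $\sup|s(u_l)|\to0$ has a uniformly convergent subsequence.*

*Proof.* Regard $s(u_l)$ as an $\mathbb R^L$-valued form on $\Sigma$, and let $P_y$ be the projector onto $T_yM$. Then $u_l$ solves the equation with inhomogeneous term
$$\nu_l(z,y)=\nu(z,y)+\big(P_y\,s(u_l)(z)\big)^{01}.$$
Its graph is holomorphic for a structure $\tilde J_l$, and $\tilde J_l\to\tilde J$ uniformly. The areas of the graphs are bounded, because $\frac12\|du_l\|^2=\omega(A)+\|(du_l)^{01}\|^2$.

We use Gromov compactness in the form of [18, Theorem 1.1]. Consider closed stable curves of fixed genus and bounded area in a compact manifold, holomorphic for a uniformly convergent sequence of continuous almost complex structures. The theorem says that a subsequence converges uniformly, after reparametrization, to a stable curve for the limit structure.

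Our limit is incident, so it is irreducible by (C). It has arithmetic genus $h$ and projects holomorphically onto $\Sigma$ with degree one. It is therefore the graph of a continuous map $u$, and convergence of the graphs implies that $u_l\to u$ uniformly. ∎

By Lemma 2 and elliptic regularity, the incident solutions in the class $A$ form a compact set. They also satisfy a common gradient bound for all $\nu'$ in a $C^\infty$ neighborhood of $\nu$. For generic $\nu'$ the moduli space $\mathcal M_A(\nu')$ is cut out transversely, and the usual cobordism shows that
$$\Phi_A(O)=\int_{\mathcal M_A(\nu')}O \tag{4.2}$$
is the same for all generic $\nu'$ near $\nu$. This is the number that the functional integral should produce.

The integral over $\mathcal B_A$ has a boundary term, which we can remove by a local change of the gauge fermion. For $\eta>0$ put
$$q_v=\frac1{(\eta a)^2}\int\theta_v|s|^2,\qquad \kappa=\sum_v\frac{\theta_v}{1-q_v},\qquad \hat s=\Pi(\kappa s) \tag{4.3}$$
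on $\mathcal B'_A=\{x\in\mathcal B_A:\ q_v<1\text{ for all }v\}$. Replacing $s$ by $\hat s$ replaces $\int\rho\cdot s$ by $\int\kappa\,\rho\cdot s$. It preserves the BRST and target symmetries, and creates an infinite barrier where the local action density reaches a threshold.

**Theorem 2.** *Assume (C) and fix $\varepsilon\le\varepsilon_0$. There are $\eta,a_0,c,C>0$, which may depend on $\varepsilon$, $\nu$, $A$ and $O$, such that the following holds for every lattice of spacing $a\le a_0$.*

*(a) For every $t>0$ the integral with the barrier converges absolutely, and*
$$\int_{\mathcal B'_A}e_{t\hat s}\wedge O=\Phi_A(O). \tag{4.4}$$

*(b) For the unmodified action and $t\ge1$,*
$$\Big|\int_{\mathcal B_A}e_{ts}\wedge O-\Phi_A(O)\Big|\le\exp\big(Ca^{-2}\log(1/a)-ca^2t^2\big). \tag{4.5}$$
*In particular, the continuum limit along $t\ge a^{-3}$ exists and equals $\Phi_A(O)$.*

No transversality is assumed.

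*Proof.* By Lemma 2 there are $\eta_1,r_1>0$ such that every incident map in the class $A$ with $\sup|s|\le\eta_1$ oscillates by less than $\varepsilon/4$ on discs of radius $r_1$. Otherwise a sequence of counterexamples with $\eta_1,r_1\to0$ would have no uniformly convergent subsequence.

Suppose that all $q_v\le1$. Applying (3.11) to $s(u_x)\in E_x$ gives $\sup|s(u_x)|\le C\eta a$ in lattice units, that is, $\sup|s(u_x)|\le C\eta$ in the original metric. Choose $\eta$ with $C\eta\le\eta_1$, and take $a_0\le\min(r_1/5,\varepsilon/10)$. If $u_x$ is incident and $d(v,v')\le4a$, then $u_x(U_v\cup U_{v'})$ lies in a ball of radius $\varepsilon/4$. Hence $d(x_v,x_{v'})\le\varepsilon/2$. Therefore the set
$$\mathcal S=\{x\in\mathcal B_A:\ u_x\text{ is incident and all }q_v\le1\}$$
stays away from the boundary of $\mathcal B$, and is compact.

We next show that $e(s;O)=\Phi_A(O)$. Join $\nu$ by a segment to a nearby generic $\nu'$. The construction of Section 3 depends smoothly on the parameter, and (4.1) defines a closed form on $[0,1]\times\mathcal B_A$. Incident zeros along the segment satisfy the same bound $d(x_v,x_{v'})\le\varepsilon/2$. So the Euler number is constant, and we may compute it at $\nu'$.

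Decrease $a_0$ so that the common gradient bound becomes $|du|\le\varepsilon/10$ in lattice units. By Theorem 1(b), all incident solutions then come from lattice zeros. By Theorem 1(c) these zeros are transverse, and by our choice of orientation $x\mapsto u_x$ is an orientation preserving diffeomorphism near them. Thus $e(s;O)$ equals (4.2).

To prove (a), let $N=|\Lambda|$. On $\mathcal B'_A$ we have
$$\langle\hat s,s\rangle=(\eta a)^2\sum_v\frac{q_v}{1-q_v},\qquad \|s\|^2=(\eta a)^2\sum_vq_v\le N(\eta a)^2.$$
The first identity shows that all sections on the segment from $s$ to $\hat s$ have the same zeros. Hence $e(\hat s;O)=e(s;O)$. The two together give
$$\max_v\frac1{1-q_v}\le1+\frac{\sqrt N}{\eta a}\,\|\hat s\|. \tag{4.6}$$
So for every $\ell$, the set $\{\|\hat s\|\le2\ell\}\cap\operatorname{supp}O$ is a closed subset of $\mathcal S$ on which all $q_v$ stay away from $1$. It is compact in $\mathcal B'_A$.

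By (3.5), the quantities $R$, $O$, $\nabla s$ and $d\Pi$ are bounded on $\mathcal B$. Differentiating (4.3) and using (4.6) gives $|\nabla\hat s|\le C_a(1+\|\hat s\|)^2$. The last statement of Lemma 1 now gives (4.4).

To prove (b), apply (2.3) to $s$ with $2\ell=\eta a$. This is allowed because $\|s\|\le\eta a$ implies that all $q_v\le1$. We have $N\le Ca^{-2}$. The dimension and the rank are at most $CN$, and the volume of $\mathcal B$ is at most $C^N$. By (3.5), the components of $s$, $\nabla s$, $R$, $O$ and $d\beta$ in orthonormal frames are bounded by a fixed power of $1/a$.

Expanding (2.2) gives at most $(CN)^{CN}$ monomials, each with at most $CN$ factors. So at a coupling $t'\ge1$, the integrands on the right side of (2.3) are bounded by
$$(t'/a)^{CN}e^{-t'^2\ell^2/2}\le a^{-C'N}e^{-t'^2\ell^2/4}.$$
Integration gives (4.5). ∎

Hypothesis (C) holds for all observables if $M$ contains no non-constant $J$-holomorphic sphere. It also holds if $A=0$ and $\nu=0$. For example, on a torus the constant maps have obstruction bundle $TM$, so the lattice partition function (4.4) of the trivial sector is exactly the Euler characteristic of $M$.

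The main case is that of a semipositive manifold, in which no spherical class $A'$ has $\omega(A')>0$ and $3-n\le c_1(A')<0$. Let the $\gamma_i$ be distinct points or $\Sigma$, let $(J,\nu)$ be generic, and let $Z_i\subset M$ be generic cycles with
$$\sum_i(\operatorname{codim}Z_i-\dim\gamma_i)=d_A.$$
Ruan and Tian [6] show that the cusp curves, with multiple components reduced, lie in strata of dimension at most $d_A-2$. Consequently none of them meets all the sets $\gamma_i\times Z_i$. Their mixed invariant is the signed count of solutions $u$ together with points $z_i\in\gamma_i$ such that $u(z_i)\in Z_i$.

Rational homology is spanned by submanifolds, so we may take the $Z_i$ to be submanifolds. Since the reducible stable curves form a compact set, (C) holds when the $\alpha_i$ are Thom forms of sufficiently thin tubular neighborhoods of the $Z_i$. The integral (4.2) is then the signed count.

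**Corollary.** *For a closed semipositive symplectic manifold, in every genus and every class $A$, the mixed invariants of [6] are equal to the lattice correlation functions (4.4) of these observables. The equality holds at every coupling and on every sufficiently fine lattice.*

## 5. Gauged topological sigma models

Now let $X\to\Sigma$ be any smooth fibration with closed fibers. Suppose that it has an almost Hermitian structure $(g,J)$ on the vertical bundle $T(X/\Sigma)$, and a horizontal distribution. For a section $u$, let $\nabla u$ be the vertical part of $du$, and put $s(u)=(\nabla u)^{01}-\nu(u)$.

In [4] the Mathai-Quillen interpretation is restricted to isometric parallel transport, because otherwise the connection on $T(X/\Sigma)$ fails to be metric in horizontal directions. These directions never enter the connection on $\mathcal E^{01}$. In a family of sections, the point $u(z)$ moves inside the single fiber $X_z$, where the connection is that of Levi-Civita. So $\nabla^{01}$ is always metric, and (3.2) holds.

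Give $X$ the metric of [4], for which the horizontal and vertical spaces are orthogonal, and choose an isometric embedding $\iota:X\to\mathbb R^L$. Then $\nabla^{01}$ is again the projection of the trivial connection on $\mathcal H$.

A lattice field is now a point of $\prod_vX_v$, and admissibility refers to the distance in $X$. To define $b(u)_v$, transport $u|_{U_v}$ to $X_v$ along the rays to $v$, and take the center of mass there. The structure $\tilde J$ is defined as in Section 4, using the horizontal splitting. The classes $[\Sigma]+A$ are replaced by section classes, and $c_1$ is that of $T(X/\Sigma)$.

**Theorem 3.** *Theorem 1 holds for every such fibration, with $\nabla u$ in place of $du$ and with constants depending on $X$. Theorem 2 holds if $X$ carries a closed $2$-form $\Omega$ that restricts to $g(J\cdot,\cdot)$ on the fibers.*

*Proof.* We need a chart in which the block spin condition is linear. Define $\Theta:X\to X$ by transporting each point over $z\in B_{1/2}(v)$ a fraction of the way along the ray from $z$ to $v$. The fraction is a fixed smooth function of $d(z,v)$ in lattice units, equal to $1$ on $U_v$ and to $0$ near the boundary of $B_{1/2}(v)$. Elsewhere $\Theta$ is the identity.

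The map $\iota\circ\Theta$ identifies $X_z$ with a submanifold $M_z\subset\mathbb R^L$, and $M_z=\iota(X_v)$ for $z\in U_v$. In Step 2, use the nearest point projection, the tangent projector and the exponential map of $M_z$. Then $u^0$ and $P$ are again constant on each $U_v$, and $b^{-1}(x)$ is again parametrized by $P\mathcal K$.

In lattice units, the derivatives in $z$ of $M_z$, $g$ and $J$ are $O(a)$. So are the connection term in $\nabla u$ and the difference between $g$ and the induced metric of $M_z$. These add terms of size $O(a)\le O(\varepsilon)$ to $du^0$, $Q_x(0)$, $dQ_x(0)$ and $Y$. Hence (3.8) and the bound on $Y$ remain valid. Step 1 does not involve the target, and the rest of Section 3 follows as before.

In Section 4, the closedness of $\omega$ was used only for the area bound. Here
$$u^*\Omega=\Big(\tfrac12|\nabla u|^2-|(\nabla u)^{01}|^2+O(1+|\nabla u|)\Big)\,d\mathrm{vol}_\Sigma.$$
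Since $\int u^*\Omega$ depends only on the class of $u$, a bound on $s(u)$ gives a bound on $\|\nabla u\|$. Lemma 2 follows, with $P_y$ the projector onto the vertical tangent space, and so does Theorem 2. ∎

If $X$ is associated to a principal bundle by a Hamiltonian action of a compact group preserving $(g,J)$, we can take $\Omega$ to be the coupling form. Closed equivariant forms on $M$ give closed forms $\alpha_i$ on $X$, and (4.1) gives the observables considered in [1, 4]. The lattice model is exactly gauge covariant, since $b$, $u_x$ and $E$ are defined intrinsically.

Two questions remain open. One is whether the lattice integral can be completed so as to include the virtual contributions of bubbles when (C) fails. The other is whether the limit in Theorem 2(b) persists when $t^2$ grows only like $\log(1/a)$, as it does in the asymptotically free models.
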